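\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Minkowski content of trajectories]{Minkowski content of trajectories\\ of planar analytic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Minkowski content of a bounded half-trajectory of a planar analytic vector field with isolated zeros always exists in $[0,\infty]$. Consequently, such a trajectory is Minkowski measurable as soon as it is Minkowski nondegenerate. If its box dimension $d$ lies strictly between $1$ and $2$, the area of its $\ep$-neighborhood is asymptotic to $M\ep^{2-d}|\log\ep|^{\beta}$. We compute $d$ and $\beta$ from the desingularization of the limit set and the leading term of the displacement function.

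Applications include degenerate foci and hyperbolic polycycles. In particular, the spirals near a degenerate focus of type $(m,n)$ are Minkowski measurable, with an explicit content. This answers a question of Vlah.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A trajectory which spirals slowly towards a focus, a cycle or a polycycle is a fractal curve. Its density is measured by the area of its $\ep$-neighborhood as $\ep\to0$. The exponent of this area gives the box dimension. The leading coefficient, if there is one, is the Minkowski content. The existence of the content is a finer question than that of the dimension, since the rescaled area may oscillate between two positive bounds.

Dimensions of spirals were studied by Dupain, Mend\`es France, Tricot \cite{dmt}, see also \cite{tricot}. \v Zubrini\'c, \v Zupanovi\'c \cite{zz1} proved Minkowski measurability for the Hopf--Takens normal form, and treated weak foci and limit cycles through the Poincar\'e map in \cite{zz2}. Less is known for more singular limit sets. Crnkovi\'c, Huzak, Resman \cite{chr} computed the box dimension near hyperbolic polycycles. For the degenerate foci of type $(m,n)$, see \eqref{mn} below, the box dimension and Minkowski nondegeneracy were obtained by Huzak, Vlah, \v Zubrini\'c, \v Zupanovi\'c \cite{hvzz} for $m=n$, and by Vlah \cite{vlah} in general. These proofs determine the area up to constant factors. As Vlah points out in \cite[Remark 3.10]{vlah}, Minkowski measurability has remained open, already for $m=n\geq3$.

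We decide the question for all analytic vector fields with isolated zeros, with no assumption on the type of the singular points. The main step is an integral formula for the area in terms of the distance between consecutive turns of the spiral. After desingularization, this distance is asymptotically a monomial times a power of a logarithm, and the integral can be evaluated.

In Subsection 1.1 we fix the notation and recall the rotationally symmetric case. Subsection 1.2 contains the notions needed for a general limit set. The main results, Theorems~\ref{main} and~\ref{formula}, are stated in Section~\ref{sec2} and proved in Section~\ref{sec3}. Section~\ref{sec4} treats degenerate foci and hyperbolic polycycles. The Appendix shows that logarithmic factors do occur and that analyticity is needed.

\subsection{Rotationally symmetric case.}\

For a bounded set $U\subset\R^2$, let $|A_\ep(U)|$ be the area of its $\ep$-neighborhood. The \emph{box dimension} and the \emph{Minkowski content} of $U$ are the limits
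$$
d=\dim_BU=2-\lim_{\ep\to0}\frac{\log|A_\ep(U)|}{\log\ep},\qquad
\mathcal M(U)=\lim_{\ep\to0}\frac{|A_\ep(U)|}{\ep^{2-d}},
$$
when they exist. The set is \emph{Minkowski nondegenerate} if the last quotient stays between two positive constants for small $\ep$. It is \emph{Minkowski measurable} if $\mathcal M(U)$ exists and is positive and finite. We write $a\sim b$ if $a/b\to1$, and $a\simeq b$ if $a/b$ stays between two positive constants. A function of $s$ is \emph{flat} if it is $O(s^N)$ as $s\to0$, for every $N$.

\begin{theorem}[see \cite{zz1}]\label{known}
Let $k\geq1$, and let $\Gamma$ be a half-trajectory of $dr/d\varphi=-r^{2k+1}$ tending to the origin. Then
$$
|A_\ep(\Gamma)|\sim\frac{\pi^{1-\theta}}{1-\theta}\,\ep^\theta,\qquad\theta=\frac2{2k+1}.
$$
\end{theorem}

\noindent\emph{Sketch of proof.} At radius $r$, consecutive turns are at distance $w\sim2\pi r^{2k+1}$. The region $w<2\ep$, called the nucleus in \cite{tricot}, is entirely covered by $A_\ep(\Gamma)$. Elsewhere the tail of $A_\ep(\Gamma)$ covers the proportion $2\ep/w$. Integrating $\min(1,2\ep/w)$ over the plane gives the formula. A full proof is contained in that of Corollary~\ref{cormn}.\qed

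\subsection{General limit sets.}\

Throughout, $X$ is a real analytic vector field with isolated zeros on an open subset of $\R^2$. We consider a nonconstant positive half-trajectory $\Gamma$ whose closure is a compact subset of that open set. We use three classical facts, see \cite{dumortier}, \cite[Introduction]{ilya} and \cite[Sections 8, 9, 24]{iy}.

\smallskip
\noindent\emph{Desingularization.} There is a finite composition $\sigma$ of blow-ups over the zeros of $X$ in $\overline\Gamma$, after which the lifted foliation has only elementary singular points. Each component of the exceptional divisor $D$ is either invariant or everywhere transversal to the foliation. These properties survive further blow-ups. Near each zero, let $X_0$ be $X$ divided by the greatest common divisor of its components. We blow up until the ideal generated by the components of $X_0\circ\sigma$ is locally generated by a monomial in the equations of $D$.

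If $\Gamma$ is periodic, or if its lift converges to a point, then $\Gamma$ has finite length. Otherwise, by the Poincar\'e--Bendixson theorem, the lift spirals from one side onto a cycle or a polycycle $\Pi$. We then call $\Gamma$ a \emph{spiral}. At each vertex of $\Pi$ it passes through a hyperbolic sector of a saddle or of a saddle-node, that is, of a point with exactly one nonzero eigenvalue. Edges and vertices are counted once for each passage during a turn. An edge is \emph{exceptional} if it lies in $D$.

\smallskip
\noindent\emph{Normal forms.} A one-sided neighborhood of $\Pi$ is covered by finitely many closed \emph{boxes} with disjoint interiors. Each box has $C^\infty$ coordinates $(u,v)$ in which $\Pi=\{uv=0\}$ and the trajectories are tangent to one of the following fields:
$$
\begin{array}{lll}
\text{edge:}&Z=u\partial_u,&(u,v)\in[1,2]\times[0,\delta],\\[2pt]
\text{saddle:}&Z=u\partial_u-(\lambda+uv\,r(u,v))\,v\partial_v,&(u,v)\in[0,\delta]^2,\\[2pt]
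\text{saddle-node:}&Z=\dfrac{u^{j+1}}{1+\mu u^j}\,\partial_u-v\partial_v,&(u,v)\in[0,\delta]^2.
\end{array}
$$
Here $\lambda>0$, $j\geq1$, $\mu\in\R$, and $\delta$ is small. The last line is the smooth orbital normal form; $\{u=0\}$ is the strong separatrix and $\{v=0\}$ the central one. The saddle coordinates are analytic. Indeed, after straightening the separatrices, the foliation is $dv/v+\Lambda(u,v)\,du/u=0$. Separate analytic changes of $u$ and of $v$ then make $\Lambda$ constant on both axes.

\smallskip
\noindent\emph{Dulac series.} Let $\G$ be the set of $C^1$ germs $\psi$ on $(0,\delta)$ which have an asymptotic series
$$
cs^\nu+\sum_i s^{\nu_i}P_i(\log s),\qquad c>0,\quad 0<\nu<\nu_1<\nu_2<\dots\to\infty,
$$
with polynomials $P_i$, and which satisfy $s\psi'(s)/\psi(s)\to\nu$. It is a group under composition. By Dulac's theorem \cite{dulac}, the transition map of an analytic saddle has such a series.

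\smallskip
Give a vertex the weight $1$ if it is a saddle-node passed from the strong separatrix to the central one. Give it the weight $-1$ if it is a saddle-node passed in the opposite sense, and the weight $0$ if it is a saddle. Fix a transversal $\Sigma$ to an edge, which we take to be a side of a box, with coordinate $s\geq0$. The \emph{depth} of an edge is the sum of the weights met on the way from $\Sigma$ to it. Let $g$ be the Poincar\'e map on $\Sigma$ and $f=\mathrm{id}-g$ the displacement function.

\begin{lemma}\label{cases}
For a spiral, $\Sigma$ can be chosen so that all depths are nonnegative. The transition map from $\Sigma$ to a transversal of an edge then belongs to $\G$ if the edge has depth $0$, and is flat otherwise. Exactly one of the following holds as $s\to0$:
\begin{enumerate}
\item[$(a)$] $g(s)\leq qs$ for some $q<1$;
\item[$(b)$] $f(s)\sim cs^{1+\alpha}|\log s|^\kappa$, with $c,\alpha>0$ and an integer $\kappa\geq0$;
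\item[$(c)$] $f$ is flat.
\end{enumerate}
\end{lemma}

This is essentially Dulac's description of the Poincar\'e map, see \cite[Introduction]{ilya}. We include the short proof in Section~\ref{sec3}. From now on, $\Sigma$ is chosen in this way.

Let $s_0>s_1>\dots$ be the intersections of $\Gamma$ with $\Sigma$. Removing finitely many turns changes $|A_\ep(\Gamma)|$ by $O(\ep)$, so we may take $s_0$ as small as we wish. For a point $p$ near $\Pi$, let $h(p)$ be the coordinate of the last intersection of its trajectory with $\Sigma$ before $p$. The $n$-th turn of $\Gamma$ is then $\{h=s_n\}$. Off $\Pi$ we identify points with their images under $\sigma$. Areas, distances and gradients always refer to the original Euclidean plane.

\begin{definition}\label{defw}
Assume $(b)$. The \emph{main region} $T$ consists of the points with $0<h\leq s_0$ in the boxes adjacent to an edge of depth $0$. In a saddle-node box we keep only the part $v\geq\exp(-u^{-1/2})$. The \emph{spacing} is the function
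$$
w=\frac{f(h)}{|\nabla h|}\quad\text{on }T.
$$
We put $N(t)=|\{p\in T: w(p)<t\}|$.
\end{definition}

\begin{definition}\label{defexp}
Assume $(b)$, and let $e=\{v=0\}$ be an edge, seen in an edge box. Let $a_e-1$ be the order of vanishing along $e$ of the Jacobian of $\sigma$, and $b_e$ that of the vector $\sigma_*Z$. If $e$ has depth $0$, define $\nu_e>0$ by $h\simeq v^{\nu_e}$. Otherwise put $\nu_e=0$. The \emph{exponent} of $e$ is
$$
\theta_e=\frac{a_e}{a_e-b_e+\alpha\nu_e}.
$$
\end{definition}

We check in Lemma~\ref{monomial} that $0\leq b_e<a_e$. In particular, $\theta_e\geq1$ for the edges of positive depth.

\section{Main results}\label{sec2}

\begin{theorem}\label{main}
Let $X$ be a planar analytic vector field with isolated zeros, and let $\Gamma$ be a nonconstant half-trajectory with compact closure in the domain of $X$. Then $d=\dim_B\Gamma$ exists, and one of the following holds as $\ep\to0$:
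\begin{enumerate}
\item[$(i)$] $d=1$, and $|A_\ep(\Gamma)|/(2\ep)$ tends to the length of $\Gamma$, finite or infinite;
\item[$(ii)$] $1<d<2$, and $|A_\ep(\Gamma)|\sim M\ep^{2-d}|\log\ep|^\beta$ for some $M>0$ and $\beta\in\R$;
\item[$(iii)$] $d=2$, and $|A_\ep(\Gamma)|\to0$.
\end{enumerate}
In particular, $\mathcal M(\Gamma)$ exists in $[0,\infty]$, and $\Gamma$ is Minkowski measurable if and only if it is Minkowski nondegenerate.
\end{theorem}

The next theorem says which case occurs and identifies the exponents.

\begin{theorem}\label{formula}
Let $\Gamma$ be a spiral. In case $(a)$ of Lemma~\ref{cases} we have $d=1$, and in case $(c)$ we have $d=2$. In case $(b)$, put $\theta=\min_e\theta_e$. If $\theta\geq1$, then $d=1$. If $\theta<1$, then $d=2-\theta$ and
\begin{equation}\label{asym}
|A_\ep(\Gamma)|\sim\frac{N(2\ep)}{1-\theta}\sim M\ep^{\theta}|\log\ep|^{\iota-\kappa\theta}.
\end{equation}
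Here $\iota=1$ if two edges of exponent $\theta$ meet at a vertex, and $\iota=0$ otherwise. The constant $M>0$ is the same for all trajectories spiraling onto $\Pi$ from the given side.
\end{theorem}

Thus $\Gamma$ is Minkowski measurable exactly when it has finite length, or when $(b)$ holds with $\theta<1$ and $\iota=\kappa\theta$. The proofs do not use the \'Ecalle--Ilyashenko finiteness theorem.

\begin{remark}[Choice of the transversal]\label{choice}\

$(i)$ Replacing $s$ by $\psi(s)$, $\psi\in\G$, multiplies both $f(h)$ and $|\nabla h|$ by $(1+o(1))\psi'(h)$. Hence $w$ changes only by a factor $1+o(1)$ as $h\to0$.

$(ii)$ Suppose that $\Gamma$ winds around the origin and tends to it, so that all edges are exceptional. Suppose also that, on each turn, the least distance to the origin is bounded below by a fixed power of the greatest one. Then $\Pi$ has no saddle-nodes, since the transition through one is flat in one direction. All depths are therefore $0$, and $T$ is a punctured neighborhood of the origin. After further blow-ups, the positive $x$-axis is transversal to an edge and may serve as $\Sigma$.
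\end{remark}

\section{Proof of the main theorems}\label{sec3}

We start with the local first integrals. Let $\omega$ be the contraction of $du\wedge dv/(uv)$ with $Z$. In the three kinds of boxes, $\omega$ equals respectively
$$
\frac{dv}v,\qquad\frac{dv}v+(\lambda+uv\,r)\frac{du}u,\qquad\frac{du}u+\frac{u^j}{1+\mu u^j}\frac{dv}v.
$$
The letters $c,C,\gamma$ denote positive constants which may change from line to line.

\begin{lemma}[Local first integrals]\label{local}
Each box has a first integral $K$, positive for $uv>0$, with the following properties, uniformly as $K\to0$.
\begin{enumerate}
\item[$i)$] $uv\leq CK^\gamma$.
\item[$ii)$] $K\sim v$, $K\sim cu^\lambda v$, or $K\sim u$, respectively, and $d\log K=(1+o(1))\,\omega$, where $o(1)$ is a scalar. In a saddle-node box this is claimed for $v\geq\exp(-u^{-1/2})$. On the rest of that box, $v$ is bounded by a flat function of $K$.
\item[$iii)$] On each side transversal to $\Pi$, the function $K$ is an element of $\G$. The only exception is the side $u=\delta$ of a saddle-node box, where $v=F(\psi(K))$ with $\psi\in\G$ and $F(s)=\exp(-1/s)$.
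\end{enumerate}
\end{lemma}

\begin{proof}
In an edge box take $K=v$.

In a saddle box, let $K$ be the value of $v$ where the trajectory meets $u=\delta$. We may assume $|uv\,r|\leq\lambda/2$. Along $Z$ we have $\dot u=u$ and $\frac d{dt}\log(u^\lambda v)=-uv\,r$. On any piece of trajectory in the box,
$$
\int uv\,dt\leq\sup\sqrt{uv}\int\sqrt u\,dt\leq C\sup\sqrt{uv}.
$$
This first gives $u^\lambda v\simeq K$, hence $i)$. The integral therefore tends to $0$ with $K$, so $K\sim\delta^{-\lambda}u^\lambda v$. By the variational equation,
$$
\frac{\partial\log K}{\partial\log v}=\exp\Big(-\int v\partial_v(uv\,r)\,dt\Big)=1+o(1).
$$
Since $d\log K$ is a multiple of $\omega$, this proves $ii)$. Claim $iii)$ follows from $ii)$ and Dulac's theorem.

In a saddle-node box, define $K$ by
$$
K^{-j}=u^{-j}-j\mu\log u-j\log v.
$$
Then $d\log K=K^j(u^{-j}+\mu)\,\omega$, and $iii)$ is read from the formula. If $v\geq\exp(-u^{-1/2})$, then $K^{-j}=u^{-j}+O(u^{-1/2})$, which gives the first part of $ii)$. For the remaining claims, distinguish two cases. If $u>2K$, then $-j\log v\geq K^{-j}/3$ for small $K$, so $v$ is flat in $K$. If $u\leq2K$, then $i)$ is clear, and $v<\exp(-u^{-1/2})$ implies $v<\exp(-(2K)^{-1/2})$.
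\end{proof}

\noindent\emph{Proof of Lemma~\ref{cases}.} Let $\psi\in\G$, $\psi\sim cs^\nu$, and put $\phi=F^{-1}\circ\psi\circ F$. Then $\phi(s)$ differs from $s/(\nu-s\log c)$ by a flat function. Moreover, with $y=F(s)$,
$$
\frac{s\phi'(s)}{\phi(s)}=\frac{\phi(s)}s\cdot\frac{y\psi'(y)}{\psi(y)}\to1.
$$
Hence $F^{-1}\circ\G\circ F\subset\G$.

Suppose that the total weight of a turn is nonnegative. Starting from an edge where the partial sums of the weights are least, we make all depths nonnegative. By Lemma~\ref{local}.$iii)$, the inclusion above, and induction along $\Pi$, the transition to an edge of depth $l$ has the form
$$
\psi_l\circ F\circ\psi_{l-1}\circ\dots\circ F\circ\psi_0,\qquad\psi_i\in\G.
$$
It is flat if $l\geq1$. If the total weight were negative, the same argument in reversed time would show that $g^{-1}$ is flat. This is impossible, since $s_n$ decreases to $0$.

If the total weight is positive, then $g$ is flat and $(a)$ holds. If it is zero, then $g\in\G$. As $g(s_n)<s_n$, either $(a)$ holds or $g(s)\sim s$. In the latter case the series of $f$ either has a leading term, which gives $(b)$, or vanishes, which gives $(c)$.\qed

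\medskip
Write the Euclidean area element in a box as $J\,du\,dv/(uv)$, and put $Y=\sigma_*Z$. We use the indices $1$ and $2$ for the edges $\{u=0\}$ and $\{v=0\}$, and we set $B_e=a_e-b_e+\alpha\nu_e$. In an edge box, all exponents with index $1$ are taken to be $0$.

\begin{lemma}[Monomial form of the spacing]\label{monomial}
We have $0\leq b_e<a_e$ for every edge. In each box,
$$
J=J_0\,u^{a_1}v^{a_2},\qquad Y=Y_0\,u^{b_1}v^{b_2},
$$
where $J_0>0$ and the vector $Y_0\neq0$ are continuous on the closed box. In case $(b)$, on the part of $T$ in a box, uniformly as $h\to0$,
\begin{gather}
h\sim c\,u^{\nu_1}v^{\nu_2},\qquad\nabla h=\pm(c'+o(1))\,\frac hJ\,Y^\perp,\label{grad}\\
w\sim W(u,v)\,u^{B_1}v^{B_2}\,|\log h|^\kappa.\label{wmon}
\end{gather}
Here $c'>0$, the vector $Y^\perp$ is $Y$ rotated by a right angle, and $W>0$ is continuous on the closed box.
\end{lemma}

\begin{proof}
The Jacobian of $\sigma$ is locally a unit times a monomial in the equations of $D$. Since the components of $X_0$ are coprime, its lift is a unit times a Laurent monomial times $Z$. By the choice of $\sigma$, the vector $X_0\circ\sigma$ is a monomial times a nonvanishing vector. In a box, each equation of $D$ is $u$ or $v$ times a nonvanishing smooth function. This gives the form of $J$ and $Y$.

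For a non-exceptional edge, $a_e=1$ and $b_e=0$. For any edge $\{v=0\}$, in its edge box we have $J=|\det(Y,v\partial_v\sigma)|\leq Cv|Y|$. Hence $a_e\geq b_e+1$.

In a box adjacent to an edge of depth $0$, we have $h=\psi(K)$ with $\psi\in\G$, by Lemmas~\ref{cases} and~\ref{local}.$iii)$. Lemma~\ref{local}.$ii)$ then gives the equivalent of $h$, and $d\log h=(c'+o(1))\,\omega$. The form $\omega$ is the contraction of $\pm dx\wedge dy/J$ with $Y$, which proves \eqref{grad}. Formula \eqref{wmon} follows from \eqref{grad} and $(b)$.
\end{proof}

Note that in $T$ the conditions $h\to0$, $uv\to0$ and $w\to0$ are equivalent. Note also that $u$ and $v$ are monotone along trajectories. Therefore the turns of $\Gamma$ have uniformly bounded length, and the $\ep$-neighborhood of each has area at most $C\ep$.

We call a function of $\ep$ \emph{negligible} if it is $O(\ep^{1-\rho})$ for every $\rho>0$. A set depending on $\ep$ is negligible if its area is.

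\begin{lemma}[Integral formula]\label{integral}
Assume $(b)$, and put
$$
I(\ep)=\int_T\min\Big(1,\frac{2\ep}w\Big)\,dx\,dy.
$$
For every $\eta>0$ there is a negligible function $R_\eta$ such that
$$
\big|\,|A_\ep(\Gamma)|-I(\ep)\,\big|\leq\eta I(\ep)+R_\eta(\ep).
$$
\end{lemma}

Step 3 below reduces the lemma to a computation on a line. There we sum over the gaps of a sequence, as in \cite{lp}, and compare the sum over an orbit of $\mathrm{id}-f$ with an integral involving $1/f$, as in \cite{mrz}.

\begin{proof}
Removing finitely many turns changes both $|A_\ep(\Gamma)|$ and $I(\ep)$ by $O(\ep)$. We may thus assume that $f(h)/h$, $uv$, and all relative errors in $(b)$, \eqref{grad} and \eqref{wmon} are at most $\eta$ on $T$. It suffices to prove the estimate with $C\eta$ in place of $\eta$, where $C$ does not depend on $\eta$.

\smallskip
\emph{Step 1. The set $A_\ep(\Gamma)\setminus T$ is negligible.} The boundaries of the parts of $T$ in the boxes are mapped by $\sigma$ to finitely many rectifiable curves. Let $L$ be the union of these curves and $\sigma(\Pi)$. Then $|A_{2\ep}(L)|=O(\ep)$. A point of $A_\ep(\Gamma)\setminus T$ is within $\ep$ of $L$ or of $\Gamma\setminus T$.

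By Lemmas~\ref{cases} and~\ref{local}, the product $uv$ is bounded by a flat function of $s_n$ on the part of the $n$-th turn outside $T$. Hence so is the distance of each point of this part to $\sigma(\Pi)$. From $f(s)\geq cs^{1+\alpha}$ we get $s_{n+1}^{-\alpha}-s_n^{-\alpha}\geq\alpha c$, so $s_n\leq Cn^{-1/\alpha}$. Fix $\rho>0$. For small $\ep$, the parts with $n\geq\ep^{-\rho}$ therefore lie in $A_\ep(L)$. The other turns contribute $O(\ep^{1-\rho})$.

\smallskip
\emph{Step 2. Linearization of $h$ on discs of radius $\ep$.} Put $J_*=u^{a_1}v^{a_2}\simeq J$. In a box,
$$
|\{J_*\leq t\}|\leq Ct^{1-\rho}\int J_*^{\,\rho}\,\frac{du\,dv}{uv}=O(t^{1-\rho}),\qquad0<\rho<1.
$$
So, outside a negligible set, a point $p\in T$ satisfies $J_*(p)\geq\ep|\log\ep|$ and $p\notin A_{2\ep}(L)$. The disc $\Delta$ of radius $\ep$ around such a point lies in the part of $T$ in one box.

The differential of $\sigma$ in the coordinates $(\log u,\log v)$ is bounded and has determinant $\pm J$. Hence
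$$
|\nabla\log u|+|\nabla\log v|\leq C/J_*,\qquad|\nabla J_*|\leq C.
$$
It follows that $\log u$ and $\log v$ vary by $O(1/|\log\ep|)$ on $\Delta$. By \eqref{grad}, for small $\ep$ we get $|\nabla h-\nabla h(p)|\leq C\eta|\nabla h(p)|$ on $\Delta$. Thus $h(\Delta)$ is an interval with endpoints $h(p)\pm(1+O(\eta))\,\ep|\nabla h(p)|$. Put
$$
E_\ep=\{p\in T:\ |h(p)-s_n|\leq\ep|\nabla h(p)|\ \text{for some }n\}.
$$
Together with Step 1, this shows that, up to negligible sets,
$$
E_{(1-C\eta)\ep}\subset A_\ep(\Gamma)\subset E_{(1+C\eta)\ep}.
$$
Since $I(\ep)\leq I(q\ep)\leq qI(\ep)$ for $q\geq1$, it remains to prove that $|E_\ep|=(1+O(\eta))I(\ep)$.

\smallskip
\emph{Step 3. Slicing.} In an edge box fix $u$ and put $z=\log v$. In the other boxes fix $v$ and put $z=\log u$. By Fubini's theorem, it suffices to compare the two quantities on each such slice, for the measure $J\,dz$.

By Lemma~\ref{local}.$ii)$, the derivative $d\log h/dz$ is a positive constant, up to a factor $1+O(\eta)$. Each nonempty slice of $T$ is a half-line $z\leq z_0$. It is cut by $\Gamma$ into complete intervals $\{s_{n+1}\leq h\leq s_n\}$ and at most one incomplete interval, which ends at $z_0$. All these intervals have length $O(\eta)$ in $z$. On each of them, the functions $J$, $|\nabla h|$ and $dh/dz$ are constant, and $f(h)$ equals $s_n-s_{n+1}$, up to factors $1+O(\eta)$. The proportion of a complete interval occupied by $E_\ep$ is therefore
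$$
(1+O(\eta))\,\frac{\min(s_n-s_{n+1},\,2\ep|\nabla h|)}{s_n-s_{n+1}}=(1+O(\eta))\min\Big(1,\frac{2\ep}w\Big).
$$

In the same way, the incomplete interval contributes at most $C\eta J\min(1,2\ep/w)$, evaluated at $z_0$, to either quantity. Both $J$ and $w$ change by bounded factors on $[z_0-1,z_0]$. So this contribution is at most $C\eta$ times the integral of $\min(1,2\ep/w)$ over the slice.
\end{proof}

The last lemma is a variant, with a logarithmic factor, of the classical computation of sublevel volumes in normal crossing coordinates, see \cite{agv}.

\begin{lemma}[Area of the nucleus]\label{sublevel}
Assume $(b)$. Then $\int_Tw^{-\theta'}dx\,dy<\infty$ for $0<\theta'<\theta$. If $\theta<1$, then $N(t)\sim Ct^\theta|\log t|^{\iota-\kappa\theta}$ as $t\to0$, with $C>0$.
\end{lemma}

\begin{proof}
By \eqref{wmon}, $w\geq cu^{B_1}v^{B_2}$. So $w^{-\theta'}$ is integrable on the part of $T$ in a box whenever $\theta'$ is smaller than the exponents of the edges of that box. This proves the first claim. It also shows that a box with no edge of exponent $\theta$ contributes $O(t^{\theta'})$ to $N(t)$, for some $\theta'>\theta$.

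Let $\theta<1$, and consider a box at a vertex with $\theta_1=\theta\leq\theta_2$. For a saddle box we may exchange the names of $u$ and $v$ to arrange this. For a saddle-node box, the central edge has positive depth, so $\theta_2\geq1$. In either case $\nu_1>0$. Put
$$
\xi=-B_1\log u,\qquad\zeta=-B_2\log v,\qquad\tau=-\log t.
$$
The area element is $(B_1B_2)^{-1}J_0\,e^{-\theta\xi-\theta_2\zeta}\,d\xi\,d\zeta$. The condition $w<t$ reads
\begin{equation}\label{cond}
\xi+\zeta>\tau+\log W+\kappa\log\Big(\frac{\nu_1\xi}{B_1}+\frac{\nu_2\zeta}{B_2}\Big)+o(1).
\end{equation}
In particular, it implies $\xi+\zeta>\tau-C$.

Suppose first that $\theta_2>\theta$. The part $\zeta>\tau/2$ contributes $O(t^\theta e^{-(\theta_2-\theta)\tau/2})$. On the part $\zeta\leq\tau/2$ we have $\xi\geq\tau/3$, so \eqref{cond} implies
\begin{equation}\label{dom}
\xi+\zeta>\tau+\kappa\log\tau-C.
\end{equation}
For fixed $\zeta$ and $\tau\to\infty$, condition \eqref{cond} becomes
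$$
\xi>\tau+\kappa\log\tau-\zeta+\log W(0,v)+\kappa\log(\nu_1/B_1)+o(1),
$$
and all such points lie in $T$. The integral in $\xi$, divided by $t^\theta\tau^{-\kappa\theta}$, therefore has a positive limit. By \eqref{dom}, this quotient is at most $Ce^{-(\theta_2-\theta)\zeta}$. By dominated convergence, the box contributes $(C+o(1))\,t^\theta\tau^{-\kappa\theta}$ with $C>0$. The same holds for an edge box of exponent $\theta$, where the outer integration is over $u\in[1,2]$.

Suppose now that $\theta_2=\theta$. Then $\nu_2>0$, and \eqref{dom} holds on the whole set $\{w<t\}$. So the part $\zeta>\tau$ contributes $O(t^\theta\tau^{-\kappa\theta}\log\tau)$. For $\zeta=q\tau$ with fixed $q\in(0,1)$, condition \eqref{cond} becomes
$$
\xi+\zeta>\tau+\kappa\log\tau+\log W(0,0)+\kappa\log\Big(\frac{(1-q)\nu_1}{B_1}+\frac{q\nu_2}{B_2}\Big)+o(1).
$$
Again the integral in $\xi$, divided by $t^\theta\tau^{-\kappa\theta}$, has a positive limit, and by \eqref{dom} it is bounded uniformly in $q$. As $d\zeta=\tau\,dq$, the box contributes $(C+o(1))\,t^\theta\tau^{1-\kappa\theta}$ with $C>0$. Summing over the boxes proves the lemma.
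\end{proof}

\noindent\emph{Proof of Theorem~\ref{formula}.} In case $(a)$, the sequence $s_n$ decreases exponentially. By Lemmas~\ref{cases} and~\ref{local}.$i)$, the $n$-th turn lies within $Cs_n^\gamma$ of $\sigma(\Pi)$. Hence all but $O(|\log\ep|)$ turns lie in $A_\ep(\sigma(\Pi))$, and $|A_\ep(\Gamma)|=O(\ep|\log\ep|)$. Since $\Gamma$ contains an arc, $d=1$.

In case $(c)$, consider the edge box starting at $\Sigma$, with edge $e$. There $h\simeq v$. Each point between the turns $n$ and $n+1$ is within $Cf(s_n)$ of $\Gamma$, and $s_{n+1}\sim s_n$. For every $l$ and small $\ep$, the part $v\leq\ep^{1/l}$ of the box therefore lies in $A_\ep(\Gamma)$. Thus $|A_\ep(\Gamma)|\geq c\,\ep^{a_e/l}$ for every $l$, and $d=2$.

In case $(b)$ with $\theta\geq1$, Lemma~\ref{sublevel} gives
$$
I(\ep)\leq\int_T(2\ep/w)^{1-\rho}\,dx\,dy=O(\ep^{1-\rho}),\qquad0<\rho<1.
$$
By Lemma~\ref{integral}, $|A_\ep(\Gamma)|$ is negligible, so $d=1$.

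If $\theta<1$, Fubini's theorem and Lemma~\ref{sublevel} give
$$
I(\ep)=2\ep\int_{2\ep}^\infty\frac{N(t)}{t^2}\,dt\sim\frac{N(2\ep)}{1-\theta}.
$$
Every negligible function is now $o(I(\ep))$. Lemma~\ref{integral} thus yields $|A_\ep(\Gamma)|\sim I(\ep)$, which is \eqref{asym}. For small $t$, the value $N(t)$ does not depend on the trajectory, so neither does $M$.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main}.} We may assume that $\Gamma$ is a positive half-trajectory. For a compact rectifiable curve, $|A_\ep|/(2\ep)$ tends to its length, that is, to its one-dimensional Hausdorff measure \cite[3.2.39]{federer}. This proves $(i)$ when $\Gamma$ has finite length. If the length is infinite, the same result applied to subarcs gives $|A_\ep(\Gamma)|/\ep\to\infty$. In that case $\Gamma$ is a spiral, and Theorem~\ref{formula} gives $d=1$, or $(ii)$, or $d=2$. Finally, $|A_\ep(\Gamma)|$ tends to the area of $\overline\Gamma=\Gamma\cup\sigma(\Pi)$, which is $0$.\qed

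\section{Applications}\label{sec4}

\subsection{Degenerate foci}\

For many foci, Lemma~\ref{integral} gives the content without an explicit desingularization.

\subsubsection{Foci regular in weighted polar coordinates}\

Let $1\leq p\leq q$ be integers, and put $x=\varrho^p\cos\varphi$, $y=\varrho^q\sin\varphi$. Suppose that the trajectories turn counterclockwise and satisfy
\begin{equation}\label{polar}
\frac{d\varrho}{d\varphi}=\varrho\,Q(\varrho,\varphi),
\end{equation}
where $Q$ is $2\pi$-periodic in $\varphi$ and analytic near $\varrho=0$. For $p=q=1$, this covers the foci without characteristic directions.

Take the positive $x$-axis, parametrized by $\varrho$, as $\Sigma$. Then $h(\varrho,\varphi)$ is analytic for $0\leq\varphi\leq2\pi$, and $h=h_0+O(\varrho^2)$, where
$$
h_0=\varrho\exp\Big(-\int_0^\varphi Q(0,t)\,dt\Big).
$$
Put $G=|\partial_yh_0|$ if $p<q$, and $G=|\nabla h_0|$ if $p=q$.

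\begin{corollary}\label{corpolar}
Suppose that $f(\varrho)\sim c\varrho^{1+\alpha}$ with $c>0$ and $\alpha>p$. Then every half-trajectory tending to the origin is Minkowski measurable, with
$$
\dim_B\Gamma=2-\frac{p+q}{\alpha+q},\qquad
\mathcal M(\Gamma)=\int_{\R^2}\min\Big(1,\frac{2G}{c\,h_0^{1+\alpha}}\Big)\,dx\,dy.
$$
\end{corollary}

\begin{proof}
On each turn $\varrho\simeq h$, so Remark~\ref{choice} applies. In $I(\ep)$, substitute $x=l^p\tilde x$, $y=l^q\tilde y$, where $l^{\alpha+q}=\ep$. For fixed $(\tilde x,\tilde y)$ off $\Sigma$ and $l\to0$,
$$
h\sim l\,h_0,\qquad\partial_xh=l^{1-p}(\partial_xh_0+o(1)),\qquad\partial_yh=l^{1-q}(\partial_yh_0+o(1)),
$$
where $h_0$ and its derivatives are evaluated at $(\tilde x,\tilde y)$. Hence the integrand tends to the one in the statement.

Since $|\nabla h|\leq C\varrho^{1-q}$, the integrand is at most $\min(1,C\tilde\varrho^{-\alpha-q})$, where $\tilde\varrho=\varrho/l$. The area element is comparable to $\tilde\varrho^{\,p+q-1}d\tilde\varrho\,d\varphi$, so this bound is integrable for $\alpha>p$. By dominated convergence, $I(\ep)/l^{p+q}$ tends to the stated integral, which is positive and finite. Lemma~\ref{integral} concludes the proof.
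\end{proof}

\subsubsection{Foci of type $(m,n)$}\

Let $m\geq n\geq1$ be odd integers, let $k\geq1$ be an integer, and put $H=x^{2m}+y^{2n}$. The stable focus of type $(m,n)$, see \cite{hvzz} and \cite{vlah}, is
\begin{equation}\label{mn}
\dot x=-ny^{2n-1}-nx^my^{n-1}H^k,\qquad\dot y=mx^{2m-1}-mx^{m-1}y^nH^k.
\end{equation}
The unstable one reduces to it by a reflection and a reversal of time. The following corollary answers the question in \cite[Remark 3.10]{vlah}.

\begin{corollary}\label{cormn}
Every half-trajectory of \eqref{mn} tending to the origin is Minkowski measurable. With $\theta=\frac{m+n}{m(2kn+1)}$, its dimension is $2-\theta$ and its content is
$$
\mathcal M(\Gamma)=\frac{(n/\pi)^\theta}{(m+n)(1-\theta)}\int_0^{2\pi}|\cos t|^{\frac1m-1}\,|\sin t|^{\frac1n-1}\,\Omega(t)^\theta\,dt,
$$
where
$$
\Omega(t)=\begin{cases}|\sin t|^{2-\frac1n},&m>n,\\[2pt]\big(|\cos t|^{4-\frac2n}+|\sin t|^{4-\frac2n}\big)^{1/2},&m=n.\end{cases}
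$$
\end{corollary}

\begin{proof}
For the weights $p=n$, $q=m$, the principal part of \eqref{mn} is the Hamiltonian field of $H/2$. Its angular component is a positive multiple of $H$. So \eqref{polar} holds, and $h_0=H^{1/(2mn)}$.

Write $x^m=R\cos t$, $y^n=R\sin t$, so that $R=h_0^{mn}$. Along trajectories, $dR/dt=-R^{2k+1}$. Thus $R^{-2k}$ increases by $4\pi k$ on each turn, and
$$
f(\varrho)\sim\frac{2\pi}{mn}\,\varrho^{1+2kmn}.
$$
Corollary~\ref{corpolar} applies with $\alpha=2kmn>n$. We have
\begin{gather*}
\frac{2G}{c\,h_0^{1+\alpha}}=\frac n\pi\,\Omega(t)\,R^{-2k-\frac1n},\\
dx\,dy=\frac1{mn}|\cos t|^{\frac1m-1}|\sin t|^{\frac1n-1}R^{\frac1m+\frac1n-1}\,dR\,dt.
\end{gather*}
It remains to integrate in $R$, using
$$
\int_0^\infty\min(1,CR^{-b})\,R^{a-1}\,dR=\frac{C^{a/b}}{a(1-a/b)},\qquad0<a<b.\qedhere
$$
\end{proof}

For $m=n=1$ we have $\Omega=1$, and we recover Theorem~\ref{known}.

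\subsection{Hyperbolic polycycles}\

Suppose that $\Gamma$ spirals onto a polycycle of $X$ whose vertices are hyperbolic saddles, and that the Poincar\'e map is tangent to the identity. By Ilyashenko's theorem \cite[Section 24]{iy}, the displacement function of such a polycycle is flat only if it vanishes identically. So we are in case $(b)$. Place $\Sigma$ on a separatrix for which $\nu_e$ is largest. Then $\nu_e\leq1$ on all separatrices.

\begin{corollary}\label{corhyp}
With this choice of $\Sigma$, there is $M'>0$ such that
$$
|A_\ep(\Gamma)|\sim M'\Big(\frac{\ep}{|\log\ep|^\kappa}\Big)^{\frac1{1+\alpha}}.
$$
In particular, $\Gamma$ is Minkowski measurable if and only if the leading term of the displacement function contains no logarithm.
\end{corollary}

\begin{proof}
For $\sigma$ we can take one blow-up at each saddle. A separatrix has the exponent $1/(1+\alpha\nu_e)\geq1/(1+\alpha)$, with equality at $\Sigma$. The exceptional edge between two consecutive separatrices $e,e'$ has $a=2$, $b=1$ and $\nu=\nu_e+\nu_{e'}\leq2$. Its exponent is thus at least $2/(1+2\alpha)>1/(1+\alpha)$. Hence $\theta=1/(1+\alpha)$ and $\iota=0$, and Theorem~\ref{formula} applies.
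\end{proof}

The box dimension in this case is due to \cite{chr}. Up to a constant, the right-hand side is equivalent to $f^{-1}(\ep)$. This is the order of growth found in \cite[Theorem 2]{mrz} for the length of the $\ep$-neighborhood of the orbit $(s_n)$ on the transversal.

\section{Appendix}\label{sec5}

We give two examples on the sharpness of Theorem~\ref{main}.

\begin{example}[A polynomial focus with a logarithmic factor]
Let $H=x^6+x^2y^2+y^6$, and consider
$$
\dot x=-H_y-xH,\qquad\dot y=H_x-yH.
$$
In polar coordinates, $r^2\dot\varphi=rH_r$ lies between $4H$ and $6H$, and $d\log H/d\varphi=-r^2$ along trajectories. So the origin is a stable focus, and $H$ changes by a factor $1+o(1)$ during a turn. Since $cr^6\leq H\leq Cr^4$, Remark~\ref{choice} applies. Parametrize the positive $x$-axis by $H$. Then
$$
f(h)\sim h\int_0^{2\pi}r^2\,d\varphi\sim2h\,|\{H\leq h\}|\simeq h^{3/2}|\log h|.
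$$
The variational equation gives $d\log h=(1+o(1))(d\log H+r^2d\varphi)$. As $|\nabla\log H|\geq4/r$, it follows that $|\nabla h|\sim|\nabla H|$, and
$$
w\simeq H^{3/2}|\log H|/|\nabla H|.
$$

Put $t'=t/|\log t|$. For $|y|\leq|x|$ we have $|\nabla H|\leq C|x|\sqrt H$. In that sector, $w<t$ first implies $H\leq Ct$, and then $|x|^5+|x|y^2\leq Ct'$. This region has area $O(t'^{\,3/5})$, and the sector $|x|\leq|y|$ is symmetric. Conversely, $w\leq C|x|^5\big|\log|x|\big|$ for $x^2\leq y\leq2x^2$. Hence $N(t)\simeq t'^{\,3/5}$. By Lemma~\ref{sublevel} and Theorem~\ref{formula},
$$
|A_\ep(\Gamma)|\sim M\ep^{3/5}|\log\ep|^{-3/5}.
$$
The spirals of this focus have dimension $7/5$ and Minkowski content $0$.
\end{example}

\begin{example}[Analyticity cannot be replaced by smoothness]
Consider
$$
\dot r=-e^{-1/r^2}\,r^3(2+\sin\log r),\qquad\dot\varphi=e^{-1/r^2}.
$$
This is a $C^\infty$ vector field whose only zero is the origin. Steps 2 and 3 in the proof of Lemma~\ref{integral} apply in polar coordinates, with slicing along rays. They give
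$$
|A_\ep(\Gamma)|\sim I_0(\ep)=\int_{\R^2}\min\Big(1,\frac{2\ep}{w_0}\Big)\,dx\,dy,\qquad w_0=2\pi r^3(2+\sin\log r).
$$
The function $\ep^{-2/3}I_0(\ep)$ is positive, continuous and periodic in $\log\ep$. Suppose it were constant. Differentiating
$$
\frac{I_0(\ep)}{2\ep}=\int_{2\ep}^\infty\frac{|\{w_0<t\}|}{t^2}\,dt
$$
would give $|\{w_0<t\}|=Ct^{2/3}$. Since $w_0$ increases with $r$, it would then be a constant multiple of $r^3$, which it is not. So $\Gamma$ is Minkowski nondegenerate, of dimension $4/3$, but has no Minkowski content.
\end{example}

\begin{thebibliography}{99}

\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{chr} V. Crnkovi\'c, R. Huzak, M. Resman, Fractal analysis of hyperbolic saddles with applications, \emph{J. Math. Anal. Appl.} 534 (2024).

\bibitem{dulac} H. Dulac, Sur les cycles limites, \emph{Bull. Soc. Math. France} 51 (1923), 45--188.

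\bibitem{dumortier} F. Dumortier, Singularities of vector fields on the plane, \emph{J. Differential Equations} 23 (1977), 53--106.

\bibitem{dmt} Y. Dupain, M. Mend\`es France, C. Tricot, Dimensions des spirales, \emph{Bull. Soc. Math. France} 111 (1983), 193--201.

\bibitem{federer} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{hvzz} R. Huzak, D. Vlah, D. \v Zubrini\'c, V. \v Zupanovi\'c, Fractal analysis of degenerate spiral trajectories of a class of ordinary differential equations, \emph{Appl. Math. Comput.} 438 (2023).

\bibitem{ilya} Yu. S. Ilyashenko, \emph{Finiteness Theorems for Limit Cycles}, Transl. Math. Monogr. 94, Amer. Math. Soc., 1991.

\bibitem{iy} Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{lp} M. L. Lapidus, C. Pomerance, The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums, \emph{Proc. London Math. Soc.} 66 (1993), 41--69.

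\bibitem{mrz} P. Marde\v si\'c, M. Resman, V. \v Zupanovi\'c, Multiplicity of fixed points and growth of $\ep$-neighborhoods of orbits, \emph{J. Differential Equations} 253 (2012), 2493--2514.

\bibitem{tricot} C. Tricot, \emph{Curves and Fractal Dimension}, Springer, 1995.

\bibitem{vlah} D. Vlah, Box dimension of spiral trajectories near a degenerate focus of type $(m,n)$, arXiv:2611.35370 (2026).

\bibitem{zz1} D. \v Zubrini\'c, V. \v Zupanovi\'c, Fractal analysis of spiral trajectories of some planar vector fields, \emph{Bull. Sci. Math.} 129 (2005), 457--485.

\bibitem{zz2} D. \v Zubrini\'c, V. \v Zupanovi\'c, Poincar\'e map in fractal analysis of spiral trajectories of planar vector fields, \emph{Bull. Belg. Math. Soc. Simon Stevin} 15 (2008), 947--960.

\end{thebibliography}

\end{document}
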